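# The regularity of Hibi rings from one exact sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ene, Herzog and Saeedi Madani proved that the defining ideal of the Hibi ring of a finite poset $P$ has regularity $|P|-\operatorname{rank}P$. We give a short, self-contained proof by deleting maximal elements of $P$. It works directly from the definition of regularity, and uses neither Cohen–Macaulayness nor the canonical module.

## 1. Introduction

Let $K$ be a field, $L$ a finite distributive lattice, and $P$ its poset of join-irreducible elements. By Birkhoff's theorem we identify $L$ with the lattice of down-closed subsets of $P$. Let $S=K[x_\alpha:\alpha\in L]$, with the standard grading, and let

$$I_L=(x_\alpha x_\beta-x_{\alpha\cap\beta}\,x_{\alpha\cup\beta}:\alpha,\beta\in L).$$

The quotient $S/I_L$ is the *Hibi ring* of $L$. For a finite poset $Q$, write $h(Q)=\operatorname{rank}Q+1$ for the largest number of elements in a chain of $Q$, with $h(\emptyset)=0$.

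**Theorem** (Ene–Herzog–Saeedi Madani [4]). *We have $\operatorname{reg}S/I_L=|P|-h(P)$. Equivalently,*

$$\operatorname{reg}I_L=|P|-\operatorname{rank}P .$$

If $P$ is a chain, then $I_L=0$, and $\operatorname{reg}I_L$ is to be read as $\operatorname{reg}S/I_L+1$.

**Previous work.** Ene, Qureshi and Rauf [5] computed the regularity for planar and Boolean lattices and gave bounds in general. The proof of the full formula in [4] (see also the survey [3]) is a brief deduction from four results:

1. Hibi's theorem that $S/I_L$ is a normal Cohen–Macaulay domain of dimension $|P|+1$ [7].
2. The regularity of a Cohen–Macaulay standard graded algebra is the degree of its $h$-polynomial.
3. The degree of the Hilbert series of such an algebra is minus the initial degree of its canonical module (see [6]).
4. Stanley's description of the canonical module of a normal semigroup ring [9], made explicit for Hibi rings in [7].

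There is also a combinatorial route, set up in [5]. It keeps (1) and (2), passes to an initial ideal, and reads the $h$-polynomial as the descent polynomial of the linear extensions of $P$. One must then maximize the number of descents. The survey [3] also credits [4] with a combinatorial proof; it is not in the arXiv version, which is the one I consulted.

**What is new.** The contribution is the proof. It needs none of (1)–(4), and no Hilbert series, Gröbner bases, local cohomology or linear extensions. The only homological tools are the Koszul complex and the long exact sequence of Tor. The combinatorial input is that deleting all maximal elements of a nonempty poset lowers $h$ by exactly one. Cohen–Macaulayness, which both routes above take as an input, comes out as a by-product.

Two ideas are borrowed. Cutting by an extreme variable and inducting on the components of the section is a classical method for Schubert varieties and algebras with straightening law; see [8] and [2, Section 5]. The "corners" below are a special case of the extremal Betti numbers of [1]. No result from these sources is used.

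## 2. Corners

For a finitely generated graded $S$-module $M$, put

$$T_{i,j}(M)=\operatorname{Tor}^S_i(M,K)_{i+j}.$$

Say that $M$ *fits in* $(c,r)$ if $T_{i,j}(M)=0$ whenever $i>c$ or $j>r$. Say that $M$ *has corner* $(c,r)$ if, in addition, $T_{c,r}(M)\neq0$. In that case $\operatorname{pd}M=c$ and $\operatorname{reg}M=r$, by definition.

**Lemma 1.**

(a) *Let $0\to M'\to M\to M''\to0$ be an exact sequence of graded modules. If $M$ fits in $(c,r)$ and $M''$ has corner $(c+1,r-1)$, then $M'$ has corner $(c,r)$.*

(b) *Let $x$ be a variable that is a nonzerodivisor on $M$. If $M/xM$ has corner $(c+1,r)$, then $M$ has corner $(c,r)$.*

*Proof.* (a) Consider the exact sequence

$$T_{i+1,j-1}(M)\to T_{i+1,j-1}(M'')\to T_{i,j}(M')\to T_{i,j}(M).$$

If $i>c$ or $j>r$, the second and fourth terms vanish, so the third does. If $(i,j)=(c,r)$, the first term vanishes and the second does not, so the third does not.

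(b) Since $x$ annihilates $\operatorname{Tor}^S(M,K)$, the sequence $0\to M(-1)\xrightarrow{x}M\to M/xM\to0$ gives exact sequences

$$0\to T_{i+1,j}(M)\to T_{i+1,j}(M/xM)\to T_{i,j}(M)\to0 .$$

The surjection shows that $M$ fits in $(c,r)$. For $(i,j)=(c,r)$ the left term therefore vanishes, and $T_{c,r}(M)\cong T_{c+1,r}(M/xM)\ne0$. ∎

## 3. The exact sequence

In the polynomial ring $K[s,\,t_p:p\in P]$, graded by the degree in $s$, put

$$u_\alpha=s\prod_{p\in\alpha}t_p\qquad(\alpha\in L).$$

Then $u_\alpha u_\beta=u_{\alpha\cap\beta}\,u_{\alpha\cup\beta}$. For $Q\in L$ let

$$R_Q=K[u_\alpha:\alpha\in L,\ \alpha\subseteq Q].$$

We regard $R_Q$ as a graded quotient of $S$, by sending $x_\alpha$ to $u_\alpha$ if $\alpha\subseteq Q$, and to $0$ otherwise.

Hibi [7] showed that $R_P=S/I_L$. For completeness, here is the argument. The map $S\to R_P$ kills $I_L$. In a monomial $x_{\alpha_1}\cdots x_{\alpha_d}$, replacing two incomparable indices by their union and intersection increases $\sum_i|\alpha_i|^2$, so this can be done only finitely often. Hence the monomials with $\alpha_1\supseteq\dots\supseteq\alpha_d$ span $S/I_L$. Their images in $R_P$ are distinct monomials, because $d$ is the exponent of $s$, and $\alpha_i$ is the set of $p$ for which $t_p$ has exponent at least $i$. Thus $S/I_L\to R_P$ is an isomorphism.

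Now let $Q\in L$ be nonempty. Let $A$ be its set of maximal elements, listed in a fixed order, and let $m=|A|$. For every $B\subseteq A$ we have $Q\setminus B\in L$. Put

$$C^k=\bigoplus_{B\subseteq A,\ |B|=k}R_{Q\setminus B}\qquad(0\le k\le m),$$

so that $C^0=R_Q$ and $C^m=R_{Q\setminus A}$. For $p\in A\setminus B$, setting $t_p=0$ gives a graded $S$-linear map $R_{Q\setminus B}\to R_{Q\setminus(B\cup\{p\})}$. Give it the sign $(-1)^e$, where $e$ is the number of elements of $B$ listed before $p$. These signed maps define maps $C^k\to C^{k+1}$.

**Lemma 2.** *The following sequence is exact:*

$$0\to x_QR_Q\to C^0\to C^1\to\cdots\to C^m\to0 .$$

*Proof.* We check this one monomial at a time. For a monomial $w=u_{\alpha_1}\cdots u_{\alpha_d}$ of $R_Q$, let

$$F(w)=\{p\in A: t_p\nmid w\}=A\setminus(\alpha_1\cup\dots\cup\alpha_d).$$

Then $w\in R_{Q\setminus B}$ if and only if $B\subseteq F(w)$. So, as a sequence of vector spaces, $C^\bullet$ is the direct sum over all $w$ of the augmented cochain complexes of the simplices with vertex sets $F(w)$. Such a summand is exact if $F(w)\ne\emptyset$, being the Koszul complex on $1,\dots,1$. If $F(w)=\emptyset$, it consists only of $Kw\subseteq C^0$.

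It remains to show that $F(w)=\emptyset$ if and only if $w\in u_QR_Q=x_QR_Q$. The "if" direction is clear. Conversely, if $F(w)=\emptyset$, then the down-closed set $\alpha_1\cup\dots\cup\alpha_d$ contains $A$, so it equals $Q$. Applying $u_\alpha u_\beta=u_{\alpha\cap\beta}u_{\alpha\cup\beta}$ successively $d-1$ times writes $w$ as a product of generators of $R_Q$, one of which is $u_Q$. ∎

## 4. Proof of the theorem

The theorem follows from the case $Q=P$ of the next statement.

**Proposition.** *For every $Q\in L$, the $S$-module $R_Q$ has corner*

$$(c,r)=\bigl(|L|-1-|Q|,\ |Q|-h(Q)\bigr).$$

*Proof.* We use induction on $|Q|$. The module $R_\emptyset=S/(x_\alpha:\alpha\neq\emptyset)$ is minimally resolved by the Koszul complex on $|L|-1$ variables, so it has corner $(|L|-1,0)$.

Let $Q\ne\emptyset$, with $A$, $m$ and $C^\bullet$ as above. Every longest chain of $Q$ contains exactly one element of $A$. Hence, for $B\subseteq A$,

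$$h(Q\setminus B)\ge h(Q)-1,\quad\text{with equality if }B=A .$$

By induction, therefore, $C^k$ fits in $(c+k,\ r+1-k)$ for $1\le k\le m$, and $C^m$ has corner $(c+m,\ r+1-m)$.

Let $Z^k$ be the image of $C^{k-1}\to C^k$. Lemma 2 gives $Z^m=C^m$ and $Z^1\cong R_Q/x_QR_Q$, together with exact sequences

$$0\to Z^k\to C^k\to Z^{k+1}\to0\qquad(1\le k<m).$$

Applying Lemma 1(a) for $k=m-1,\dots,1$ shows that each $Z^k$ has corner $(c+k,\ r+1-k)$. In particular, $R_Q/x_QR_Q$ has corner $(c+1,r)$. Finally, $x_Q$ acts on the domain $R_Q$ as the nonzero element $u_Q$. By Lemma 1(b), $R_Q$ has corner $(c,r)$. ∎

**Remark.** The proposition also gives $\operatorname{pd}S/I_L=|L|-|P|-1$, so $S/I_L$ has depth $|P|+1$ by the Auslander–Buchsbaum formula. It is a finitely generated subalgebra of a polynomial ring in $|P|+1$ variables, so its dimension is at most $|P|+1$. This recovers Hibi's theorem that $S/I_L$ is Cohen–Macaulay of dimension $|P|+1$.
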